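# Solovay functions without effectivity: the optimal Gács–Miller–Yu bound and a tail criterion for K-triviality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bienvenu, Downey, Nies and Merkle determined which right-c.e. functions can replace prefix-free complexity in the Gács–Miller–Yu theorem and in the definition of K-triviality. We solve the first problem for all functions. There is a least such function, given by an explicit formula, and it is infinitely often smaller than $K(n)$ by about $\log\log n$. For the second problem we give a sufficient condition with no effectivity hypothesis, whose threshold is sharp. Consequently, every upper bound of $K$ that characterizes randomness also characterizes K-triviality.

## 1. Known and new results

$C$ and $K$ denote plain and prefix-free complexity, $\lambda$ is the uniform measure, and *random* means Martin-Löf random. A sequence $A$ is *K-trivial* if $K(A{\restriction}n)\le K(n)+O(1)$. Consider three properties of a function $g:\mathbb N\to\mathbb N$.

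- **(i)** $\sum_n2^{-g(n)}$ is finite and random.
- **(ii)** The random sequences are exactly those with $C(A{\restriction}n)\ge n-g(n)-O(1)$.
- **(iii)** The K-trivial sequences are exactly those with $K(A{\restriction}n)\le g(n)+O(1)$.

### Previous results

Property (ii) for $g=K$ is the Gács–Miller–Yu theorem [Ga, MY1]. Call $g$ a *tight upper bound* if $K\le g+O(1)$ and $\liminf(g-K)<\infty$. A computable tight upper bound is a *Solovay function*. The best general result I know is the main theorem of [BDNM], which builds on [BD, HKM]:

> For right-c.e. $g$, each of (i), (ii), (iii) holds if and only if $g$ is a tight upper bound.

Beyond right-c.e. functions, the following is known.

- No $h\to\infty$ can be added to the lower bound $n-K(n)$ in (ii) [BDNM, Proposition 3.3]. No unbounded $h\ge0$ can be added to the bound $K(A{\restriction}n)\ge n-O(1)$ [MY2].
- The latter bound need only be checked on an infinite computable set of lengths (Fortnow; Nies, Stephan and Terwijn; see [DH, Proposition 6.1.4]). The paper [BLL] extends this to certain lengths computed from $A$.
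- Some nondecreasing unbounded $h$ makes $K+h$ satisfy (iii) [CM]. Such an $h$ can be $\Delta^0_3$ but not $\Delta^0_2$ [BB, BV].

Sums of $2^{-K(A\restriction n)}$ are studied from other angles in [HMMSY, BaL].

### New results

Let $G(n)$ be the largest $k\le n$ such that
$$k+K(k\mid n-k)\le K(n,k),$$
with $G(n)=0$ if there is none.

**Theorem 1 (the optimal bound).**

(a) Let $g$ be any function. Every random $A$ satisfies $C(A{\restriction}n)\ge n-g(n)-O(1)$ if and only if $G\le g+O(1)$.

(b) $G\le K+O(1)$, and $\displaystyle\limsup_n\frac{K(n)-G(n)}{\log\log n}=1$.

So the Gács–Miller–Yu bound can be raised by an unbounded function, unlike its prefix-free counterpart. Up to an additive constant, $G$ is the least function with property (ii), and it is not an upper bound of $K$.

An *array* is a computable sequence of *items* $(F_t,a_t)$, together with a c.e. set of *dead* items, such that:

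- the $F_t\subseteq\mathbb N$ all have the same finite size $r\ge1$, and $\min F_t\to\infty$;
- the $a_t$ are positive rationals with finite sum.

Items that never die are *live*. The *weight* of the array is $\sum_{t\text{ live}}a_t$. Call $S\subseteq\mathbb N$ a *Solovay set* if it meets every live $F_t$ of some array of random weight. No effectivity is required of $S$. Put $S_d(g)=\{n:g(n)\le K(n)+d\}$.

**Theorem 2 (all functions with property (ii)).**

(a) For any $S\subseteq\mathbb N$ the following are equivalent:

1. $S$ is a Solovay set.
2. Every $A$ with $C(A{\restriction}n)\ge n-K(n)-O(1)$ for $n\in S$ is random.
3. Every $A$ with $K(A{\restriction}n)\ge n-O(1)$ for $n\in S$ is random.

(b) An arbitrary function $g$ has property (ii) if and only if $G\le g+O(1)$ and some $S_d(g)$ is a Solovay set.

Write $m(n)=2^{-K(n)}$, $M(n)=\sum_{i\ge n}m(i)$ and $T_g(n)=\sum_{i\ge n}2^{-g(i)}$.

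**Theorem 3 (tail criterion).** $A$ is K-trivial if and only if
$$\limsup_n\ \frac1{M(n)}\sum_{i\ge n}2^{-K(A\restriction i)}>0 .$$

For example, it suffices that $K(A{\restriction}i)\le K(i)+c$ on infinitely many of the finite windows $\{i\ge n:M(i)>M(n)/2\}$, however sparse and noncomputable their positions are.

**Corollary 4.** Let $g$ be any function with $K\le g+O(1)$. Then
$$\text{(ii)}\ \Longrightarrow\ \liminf T_g/M>0\ \Longrightarrow\ \limsup T_g/M>0\ \Longrightarrow\ \text{(iii)}.$$

Call $g$ *summably approximable* if there is a computable sequence of pairs $(n_t,k_t)$ with $\sum_t2^{-k_t}<\infty$ such that each $n$ has a last occurrence $n=n_t$, and $g(n)=k_t$ for that $t$.

**Theorem 5.** An upper bound of $K$ is summably approximable if it is right-c.e., left-c.e., or computably approximable with a bounded number of mind changes. For summably approximable $g$, the limit $\lim T_g/M$ exists. Its positivity is equivalent to each of (i) and (ii), and implies (iii).

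Section 8 shows that tightness is no longer the right criterion even for left-c.e. functions, and that the threshold in Theorem 3 is sharp. I do not obtain an exact criterion for (iii) for arbitrary functions. The function of [CM] shows that the condition in Corollary 4 is not necessary.

## 2. Tools

We use the following published facts. For (F1) and (F2) see [DH].

**(F1)** (Coding theorem.) If $a(x)\ge0$ is lower semicomputable and summable, then $a(x)=O(2^{-K(x)})$. The conditional version holds when the sums are uniformly bounded.

**(F2)** $A$ is random iff $K(A{\restriction}n)\ge n-O(1)$, iff $K(A{\restriction}n)-n\to\infty$. A nonempty $\Pi^0_1$ class of random sequences has positive measure. There are countably many K-trivial sequences, and all are Turing incomplete.

**(F3)** There is a Solovay function $f$ with properties (i) and (iii) [BD].

Fix such an $f$. Put $w(t)=2^{-f(t)}$ and $W(n)=\sum_{t\ge n}w(t)$. After adding a constant to $f$, we may assume $W(0)\le1$.

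**(F4)** [BLP, Mi] Let $\alpha_n$ be computable rationals with $\sum|\alpha_{n+1}-\alpha_n|<\infty$ and limit $\alpha$. Let $\beta_n$ be increasing computable rationals with random limit $\beta$. Then $(\alpha-\alpha_n)/(\beta-\beta_n)$ has a finite limit, which is nonzero iff $\alpha$ is random.

We use (F4) with $\beta-\beta_n=W(n)$.

**(F5)** [BaS] $K(K(\ell)\mid\ell)\ge\log\log\ell-O(1)$ for infinitely many $\ell$.

Let $K_s$ be the stage $s$ approximation to $K$. Clearly $W=O(M)$. Applying (F4) to $\alpha_n=\sum_{i<n}2^{-K_n(i)}$ gives $M=O(W)$. Hence, by (F1),
$$M=\Theta(W),\qquad \sum_{t\ge n}a(t)=O(W(n))\tag{1}$$
for every lower semicomputable summable $a\ge0$.

**Lemma 6 (accounts).** Suppose a computable process maintains finitely many accounts at each stage, with nonnegative rational balances. Accounts may be opened empty or merged, and the total of all deposits is finite. At the end of stage $t$, every account holding at least $w(t)$ pays out $w(t)$. Then the number $P(t)$ of accounts paying at stage $t$ does not tend to infinity.

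*Proof.* $P$ is computable and $\sum_t P(t)w(t)<\infty$. Thus $P(t)=O(2^{f(t)-K(t)})$ by (F1), and $f-K$ is bounded on an infinite set. ∎

Note that an account pays at most $W(n)$ from stage $n$ on.

## 3. Proof of Theorem 1

Put $\varphi_n(k)=k+K(k\mid n-k)-K(n,k)$. Changing $k$ by $i$ changes each complexity term by $O(\log(i+2))$, so
$$\varphi_n(k+i)=\varphi_n(k)+i+O(\log(i+2))\qquad(0\le k\le k+i\le n).\tag{2}$$

**Lemma 7.** If $|x|=n$ and $u=n-G(n)-C(x)\ge1$, then $K(x)\le n-u/2+O(1)$.

*Proof.* Let $B_{n,k}=\{y\in2^n:C(y)\le n-k\}$. These sets are uniformly c.e., and $\sum_k|B_{\ell+k,k}|<2^{\ell+1}$ for each $\ell$. The conditional coding theorem gives
$$\log|B_{n,k}|\le n-k-K(k\mid n-k)+O(1)=n-K(n,k)-\varphi_n(k)+O(1).$$

Take $k=G(n)+u\le n$, so that $x\in B_{n,k}$. Since $\varphi_n(G(n)+1)>0$, (2) gives $\varphi_n(k)\ge3u/4-O(1)$.

Describe $x$ by a shortest program for $(n,k)$, a self-delimiting code for $u$, and the index of $x$ in the enumeration of $B_{n,k}$. Write the index with exactly $n-K(n,k)-\lfloor3u/4\rfloor+c$ bits, for a suitable constant $c$. The first two parts determine this number, so the description is prefix-free. Its length is at most $n-u/2+O(1)$. ∎

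**Part (a).** By Lemma 7 and (F2), every random $A$ satisfies $C(A{\restriction}n)\ge n-G(n)-O(1)$.

Conversely, suppose every random sequence satisfies the bound with $g$. Apply the Baire category theorem inside a nonempty $\Pi^0_1$ class of random sequences. We obtain a nonempty $\Pi^0_1$ subclass $Q$ and a single constant $c$ with
$$C(X{\restriction}n)\ge n-g(n)-c\qquad(X\in Q,\ n\in\mathbb N).\tag{3}$$
Choose a rational $\delta>0$ with $\lambda(Q)>2\delta$, and $n_0$ with $\sum_{n\ge n_0}(n+1)2^{-n}<\delta$.

For each pair $(n,k)$ with $n\ge n_0$ and $k\le n$, we effectively maintain a *candidate* $x\in2^n$. We replace it when we discover that $[x]\cap Q=\emptyset$. Each new candidate $x$ is chosen so that at least a fraction $\delta$ of $[x]$ lies outside all cylinders chosen earlier, for all pairs. This is possible because replaced candidates miss $Q$ and current candidates have total measure below $\delta$. Hence the uncovered set always has measure above $\delta$.

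Let $N(n,k)$ be the number of candidates ever chosen for $(n,k)$. Each choice covers new measure at least $\delta2^{-n}$, so $\sum_{n,k}N(n,k)2^{-n}\le1/\delta$. By (F1), $N(n,k)\le2^{n-K(n,k)+c_1}$ for a constant $c_1$. The last candidate $x$ is a prefix of a member of $Q$.

Suppose $\varphi_n(k)\le0$. Concatenate a shortest prefix-free program for $k$ given $n-k$ with the index of $x$ among the candidates for $(n,k)$. This needs at most $n-k+c_1$ bits. Pad the index with leading zeros to reach exactly this length. A plain decoder recovers $n-k$ from the length, then $k$, then $x$. Thus $C(x)\le n-k+O(1)$, and (3) gives $k\le g(n)+O(1)$. Hence $G\le g+O(1)$.

**Part (b).** A shortest program for $n$ also determines $K(n)$, so
$$K(n,k)\le K(n)+O(\log(|K(n)-k|+2)).\tag{4}$$
If $\varphi_n(k)\le0$ then $k\le K(n,k)$, and (4) gives $k\le K(n)+O(1)$. Thus $G\le K+O(1)$.

Fix $\varepsilon>0$ and let $k=K(n)-\lceil(1+\varepsilon)\log\log n\rceil$. If $k\ge0$, then $K(k\mid n-k)\le(1+o(1))\log\log n$ and $K(n,k)\ge K(n)-O(1)$. So $G(n)\ge k$ for all large $n$, and the limsup is at most 1.

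For the lower bound we use complexity of complexity, as in [BaS, Ba]. Take a large $\ell$ as in (F5). The function $n-K(n)$ tends to infinity with bounded steps, so $n-K(n)=\ell+O(1)$ for some $n$. Let $k=G(n)$ and $\kappa=|K(n)-k|+2$.

For large $n$ we have $\varphi_n(0)\le0$, hence $\varphi_n(k)\le0$. By (4), $K(k\mid n-k)\le\kappa+O(\log\kappa)$. Since $n-k=\ell+O(\kappa)$, it follows that
$$K(n\mid\ell)\le\kappa+O(\log\kappa).$$
In particular $K(n)\le K(\ell)+O(\kappa)$. Also $K(\ell)\le K(n)+O(1)$. Therefore $K(\ell)=n-\ell+O(\kappa)$, and so $K(K(\ell)\mid\ell)\le\kappa+O(\log\kappa)$.

By (F5), $\kappa\ge(1-o(1))\log\log n$. As $K-G$ is bounded below, the same estimate holds for $K(n)-G(n)$. ∎

## 4. Proof of Theorem 3

If $A$ is K-trivial, the ratio is bounded away from zero. Conversely, suppose the limsup is positive. By (1) there is an integer $L$ such that
$$L\sum_{i\ge n}2^{-K(A\restriction i)}>4W(n)$$
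for infinitely many $n$. Call these $n$ *good*.

**Construction.** Regard each node $\sigma$ of the binary tree as a vessel of capacity $w(|\sigma|)$. Enumerate the halting programs of the universal prefix-free machine, at most one per stage, so that an output appearing at stage $t$ has length at most $t$.

When a program $p$ with output $\tau$ appears, pour $L2^{-|p|}$ units of liquid into $\tau$. The liquid runs toward the root, filling each vessel before passing on. Overflow from the root is lost.

Each connected component of the current set of full nodes has an account. Accounts merge when their components do. If $\tau$ is full after the pour, deposit $L2^{-|p|}$ in the account of its component. Accounts pay as in Lemma 6. The process is computable, and the deposits total at most $L$.

**Verification.** The nodes that ever become full form a c.e. set of total capacity at most $L$. By (F1) they satisfy $K(\sigma)\le f(|\sigma|)+O(1)$. If almost all prefixes of $A$ become full, then $A$ is K-trivial by (F3). Suppose instead that infinitely many prefixes never become full.

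Fix a good $n$ and consider the pours at nodes $A{\restriction}i$ with $i\ge n$. They occur at stages $\ge n$ and total more than $4W(n)$.

If some node among $A{\restriction}n,\dots,A{\restriction}i$ is not full after such a pour, then these nodes absorbed the whole pour. Pours of this kind total at most $W(n)$. Each remaining pour is deposited in the account of the component containing $A{\restriction}n$.

From stage $n$ on, that account therefore receives more than $3W(n)$ and pays at most $W(n)$. Its balance is eventually always above $W(n)$, so it pays at almost every stage.

Choose infinitely many good $n$ such that any two are separated by a prefix of $A$ that never becomes full. Their components are distinct at all stages. Hence $P(t)\to\infty$, contradicting Lemma 6. ∎

## 5. Tails of arrays

**Lemma 8.** Let $(a_t,\ell_t,u_t)$ be a computable sequence, where the $a_t\ge0$ are summable rationals, $\ell_t,u_t\in\mathbb N$, and $\ell_t\to\infty$. Then
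$$L(n):=\sum\{a_t:\ell_t<n\le u_t\}=o(W(n)).$$

*Proof.* By inserting terms of weight zero we may assume $u_t\le t$. By then increasing $u_t$ we may assume $u_t=t$. If the claim fails, rescale so that $L(n)>6W(n)$ for infinitely many $n$.

Put $D_t=\sum_{\ell_t\le i\le t}a_i$, so $D_t\to0$. If $t$ is counted in $L(n)$, then $D_t$ is at least the partial sum of $L(n)$ up to and including $t$. So the terms with $D_t<2W(n)$ contribute at most $2W(n)$. For infinitely many $n$, therefore,
$$\sum\{a_t:t\ge n,\ D_t\ge2W(n)\}>4W(n).\tag{5}$$

Use accounts $0,1,2,\dots$, initially empty. At stage $t$, if $D_t>0$, deposit $a_t$ in the first account whose balance is below $D_t$. Accounts pay as in Lemma 6. We show by induction that each balance is eventually bounded below by a positive constant.

Assume this for the accounts before $q$. Take $n$ satisfying (5), so large that their balances exceed $D_t$ at all stages $t\ge n$. If account $q$ stayed below $2W(n)$ from stage $n$ on, it would receive all the deposits in (5) while paying at most $W(n)$, which is impossible. So it reaches $2W(n)$ at some stage $\ge n$, and afterwards stays at least $W(n)$.

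Since $w(t)\to0$, every account pays at almost every stage. This contradicts Lemma 6. ∎

**Lemma 9.** For any array, the quantities
$$\frac1{W(n)}\sum_{t\text{ live},\ t\ge n}a_t\qquad\text{and}\qquad\frac1{W(n)}\sum_{t\text{ live},\ \min F_t\ge n}a_t$$
converge to the same finite limit. It is positive iff the weight $\alpha$ of the array is random.

*Proof.* Let $\alpha_n$ be the sum of $a_t$ over the $t<n$ that are not dead by stage $n$. This sequence has finite variation, and
$$\alpha-\alpha_n=\sum_{t\text{ live},\ t\ge n}a_t-\sum\{a_t:t<n,\ t\text{ dies after stage }n\}.$$
The last sum is $o(W(n))$. This is trivial if finitely many items die. Otherwise apply Lemma 8 to the dead items, with endpoints $t$ and the stage of death.

Now (F4) proves the claim for the first quantity. The two sums in the statement differ by $o(W(n))$, by Lemma 8 with endpoints $t$ and $\min F_t$ in either order. ∎

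## 6. Sets that detect nonrandomness

### 6.1 Necessity

**Proposition 10.** Let $E$ be any set of strings such that $K(x)\le|x|$ for all $x\in E$. Suppose every nonrandom sequence has infinitely many prefixes in $E$. Then for some $r$,
$$S=\{|x|:x\in E,\ K(x)\ge|x|-r\}$$
is a Solovay set.

*Proof.* **Step 1: localization.** This step is a finite-extension argument of a kind familiar from lowness for randomness; compare [Kj].

Given $k$, put $b_0=0$ and $b_{j+1}=b_j+f(j)+k$. Since $f\ge1$, we have $b_j\ge j$. Let $Z_j$ be the set of sequences that are zero on $[b_j,b_{j+1})$, and let $U_k=\bigcup_jZ_j$. Then $\lambda(Z_j)=2^{-k}w(j)$, so $(U_k)$ is a Martin-Löf test.

Let $Q_\sigma=\{X\in[\sigma]:K(X{\restriction}n)>n\text{ for all }n>|\sigma|\}$. This is a $\Pi^0_1$ class of random sequences. We claim that there are $\sigma$ and $k$ such that $Q_\sigma\ne\emptyset$ and
$$\text{every random }X\in[\sigma]\cap U_k\text{ has a prefix in }E\text{ longer than }\sigma.\tag{6}$$

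Suppose not, and start with any $\sigma_0$ such that $Q_{\sigma_0}\ne\emptyset$. Given $\sigma_k$, take a counterexample $X$ to (6) for $\sigma_k$ and $k$. By (F2), a sufficiently long prefix $\sigma_{k+1}$ of $X$ satisfies $[\sigma_{k+1}]\subseteq U_k$ and $X\in Q_{\sigma_{k+1}}$. The limit of the $\sigma_k$ is nonrandom and has no prefix in $E$ longer than $\sigma_0$, a contradiction.

Fix such $\sigma$ and $k$, and put $Q=Q_\sigma$. Then $\lambda(Q)>0$, and $Q\cap U_k=\emptyset$ by (6). From now on consider only $j\ge|\sigma|$.

**Step 2: short lists.** Let $r$ be a positive integer, to be chosen below. For $X\in Z_j$, define its *list* at stage $s$ to be
$$\{n:b_j<n\le s,\ K_s(X{\restriction}n)\le n\}.$$
*Reject* $X$ for $j$ once we discover that
$$[X{\restriction}b_j]\cap Q=\emptyset\qquad\text{or}\qquad\sum_{b_j<n\le s}2^{n-K_s(X\restriction n)}>r.$$
(The sum comes from the ample excess test of [MY1].) Before rejection, the list has at most $r$ elements. Let $Y_j$ be the set of $X\in Z_j$ that are never rejected for $j$.

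Every $X\in Y_j$ is random and lies in $[\sigma]\cap U_k$. By (6), $X{\restriction}n\in E$ for some $n>|\sigma|$. As $X{\restriction}b_j$ extends to a member of $Q$, we have $n>b_j$, and hence $K(X{\restriction}n)\ge n-r$. So *the final list of each $X\in Y_j$ meets $S$.*

The sets $Z'_j=\{X\in Z_j:[X{\restriction}b_j]\cap Q\ne\emptyset\}$ are pairwise disjoint, because $Q\cap U_k=\emptyset$. Also $\lambda(Z'_j)\ge\lambda(Q)2^{-k}w(j)$. Markov's inequality gives
$$\sum_{j\ge J}\lambda(Y_j)\ge\lambda(Q)2^{-k}W(J)-\frac1r\sum_{|x|>J}2^{-K(x)}.$$
By (1), we can fix $r$ and a rational $\varepsilon>0$ such that the right side is at least $2\varepsilon W(J)$ for all $J\ge|\sigma|$.

**Step 3: the array.** The *rank* of $X\in Z_j$ at a stage is $r+1$ if $X$ has been rejected, and the size of its list otherwise. The rank is nondecreasing in time. At each stage it is computable from a known finite number of bits of $X$.

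Take a *snapshot* for $j$ at stage 0, and whenever the integral of the rank over $Z_j$ has grown by at least $\varepsilon w(j)$ since the previous snapshot. There are at most $1+(r+1)/\varepsilon$ snapshots for $j$.

At a snapshot, partition the unrejected $X\in Z_j$ with nonempty list according to their list. For each of the resulting nonempty clopen classes, issue an item consisting of that list and the measure of the class. Pad the list with larger numbers to size $r$. The item dies if all members of its class later increase their rank. By compactness this is a c.e. event.

A live item has a member of $Y_j$ in its class whose list is already final, so its set meets $S$. Each $j$ issues finitely many items, of total weight $O(w(j))$, and their sets lie above $j$.

The sequences whose rank increases after the last snapshot for $j$ have measure at most $\varepsilon w(j)$. Every other member of $Y_j$ lies in the class of a live item from that snapshot. Thus the live items with sets above $J$ have weight at least
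$$\sum_{j\ge J}\bigl(\lambda(Y_j)-\varepsilon w(j)\bigr)\ge\varepsilon W(J).$$
In particular there are infinitely many items, and they form an array. By Lemma 9 its weight is random. ∎

### 6.2 Sufficiency

We do not know which element of a live set belongs to $S$, so we must compress at all of its lengths at once. The next lemma does this economically.

**Lemma 11.** Fix $r\ge1$ and a rational $\eta\in(0,1)$. There are a constant $B$, a computable function $N$ and an algorithm with the following behaviour.

The input is a string $\sigma$, a rational probability distribution $p$ on finitely many $r$-element subsets of $[N(\sigma),\infty)$, and an enumeration of *removed* sets. The algorithm enumerates a set $V$ of strings with
$$|V\cap2^n|\le B\,2^{n-|\sigma|}\,p\{F:n\in F\}\qquad\text{for all }n.$$
If the sets that are never removed have probability at least $\eta$, then for every $X\in[\sigma]$ one of them, $F$, satisfies $X{\restriction}n\in V$ for all $n\in F$.

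*Proof.* Choose $N(\sigma)>|\sigma|$ with $\sum_{n\ge N(\sigma)}(n+1)^r2^{|\sigma|-n}<\eta/2$. Put $\rho=\eta/(2r)$.

View the sets as increasing sequences and form the tree of their initial segments. For a node $I$, let $p(I)$ be the probability of the leaves extending it. A nonroot node is *light* if $p(I)<2^{|\sigma|-\max I}$. The probabilities of the light nodes sum to less than $\eta/2$.

*Discard* a node if it is light, or is a removed leaf, or is an inner node $I$ whose undiscarded children have total probability below $\rho\,p(I)$.

Suppose the root is eventually discarded, and consider the final state. Each unremoved leaf with no light node on its branch extends an undiscarded child of a node discarded for the third reason. At each depth, such children have total probability at most $\rho$. So the unremoved leaves have probability below $\eta/2+r\rho=\eta$. Under the hypothesis of the lemma, therefore, the root is never discarded.

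Put $c(I)=(2/\rho)^{|I|}2^{-|\sigma|}p(I)$. Each node has a growing region $R(I)$. The root has $R(\emptyset)=[\sigma]$. A nonroot node may receive up to $\lfloor c(I)2^{\max I}\rfloor$ strings of length $\max I$, after which it is *saturated*. Its region is the union of their cylinders. Thus $\lambda(R(I))\le c(I)$ always, and $\lambda(R(I))\ge c(I)/2$ if $I$ is saturated and not light.

At each stage, update the discards and process the undiscarded inner nodes $I$ in order of depth. While the regions of the undiscarded children fail to cover $R(I)$, take the undiscarded, unsaturated child $I\cup\{n\}$ with least $n$. Give it a string of length $n$ whose cylinder lies in the uncovered part of $R(I)$.

Such a child exists. The regions of the undiscarded children are disjoint subsets of $R(I)$. If all these children were saturated, their regions would have total measure at least $\frac12\cdot\frac2\rho\cdot\rho\,c(I)=c(I)$. Being clopen, they would cover $R(I)$.

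Such a string also exists. Discarding and saturation are permanent, so the lengths used for the children of $I$ never decrease. Hence the uncovered part is a union of cylinders of length $n$.

Let $V$ consist of all strings given out. The size bound holds with $B=(2/\rho)^r$. The process stabilizes. If the root survives, then for $X\in[\sigma]$ we can follow undiscarded nodes whose regions contain $X$ from the root to a leaf $F$. This $F$ is as required. ∎

**Proposition 12.** If $S$ is a Solovay set and $A$ is not random, then $n-K(n)-C(A{\restriction}n)$ is unbounded above on $S$.

*Proof.* Take an array witnessing that $S$ is a Solovay set, and put $\Lambda(n)=\sum_{t\ge n}a_t$. By (1) and Lemma 9, $\Lambda=\Theta(W)$. By Lemmas 8 and 9 there are a rational $\eta>0$ and $n_0$ such that, for $n\ge n_0$,
$$\sum_{t\text{ live},\ t\ge n}a_t\ge4\eta\Lambda(n),\qquad\sum_{t\ge n>\min F_t}a_t<\eta\Lambda(n).$$

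**Step 1: making the load on each length computable.** Given $n_i$, search for $n_{i+1}>n_i$ such that, among the items $t\in[n_i,n_{i+1})$, those with $\min F_t<n_i$ carry at most a fraction $\eta$ of the weight. The second inequality ensures that the search ends. Kill those items, and replace their sets by $r$-element sets above $n_i$.

Now $\min F_t\ge n_i$ whenever $t\ge n_i$, and
$$\sum_{t\text{ live},\ t\ge n_i}a_t\ge3\eta\Lambda(n_i).\tag{7}$$
In particular, $v(n)=\sum_{t:\,n\in F_t}a_t$ is a computable, summable sequence of rationals.

**Step 2: allotting weight.** This step is a variant of the painting argument in [BiS].

List all pairs $(\sigma_q,k_q)$, $q\in\mathbb N$, where $\sigma_q$ belongs to a uniformly c.e. prefix-free set generating level $2k_q$ of a universal Martin-Löf test. Then $\sum_q2^{k_q-|\sigma_q|}\le2$. Choose a computable strictly increasing function $e$ with values in $\{n_0,n_1,\dots\}$ and $e(q)\ge N(\sigma_q)$. By (1), for a small rational $\gamma>0$ the numbers $\theta_q=\gamma2^{k_q-|\sigma_q|}$ satisfy
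$$\sum_{q:\,e(q)\ge n}\theta_q\le\eta\Lambda(n)\qquad\text{for all }n.\tag{8}$$

Put $x_t=\sum_{i<t}a_i$ and $x_\infty=\lim x_t$. Item $t$ occupies the real interval $[x_t,x_{t+1})$. An *allotment* to $q$ is the leftmost unallotted part of $[x_{e(q)},\infty)$ of measure $\theta_q$. It is a finite union of rational half-open intervals.

An allotment $J$ is *realized* once we see that $\sup J<x_\infty$. A realized allotment *fails* once the items not yet dead occupy less than a fraction $\eta$ of it. Give each $q$ an allotment at stage $q$, and a new one whenever its current allotment fails.

We claim that every allotment is realized. At any time, the allotted set is the union of the intervals $[x_{e(q)},\sup J)$, taken over all allotments $J$ made so far and their owners $q$. Suppose an allotment with $\sup J\ge x_\infty$ has just been made. Its connected component in the allotted set has left endpoint $x_n$, where $n$ is a value of $e$, and contains $[x_n,x_\infty)$. Every allotment meeting this component lies inside it and has an owner $q$ with $e(q)\ge n$.

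Inside $[x_n,x_\infty)$, failed allotments contain live weight at most $\eta\Lambda(n)$. Each $q$ has at most one allotment that has not failed, so by (8) the other allotments contribute at most $\eta\Lambda(n)$. This contradicts (7) and proves the claim.

The allotments are thus disjoint subsets of $[0,x_\infty)$. Hence each $q$ has a last allotment, and it never fails.

**Step 3: compression.** For each allotment $J$ to $q$, once it is realized, apply Lemma 11 to $\sigma_q$. Let $p(F)$ be the fraction of $J$ occupied by items with set $F$. Remove $F$ when all those items have died.

Let $V^k$ collect the strings produced for all allotments with $k_q=k$. These sets are uniformly c.e. Since the allotments are disjoint,
$$|V^k\cap2^n|\le(B/\gamma)\,2^{n-k}v(n).$$

Given $k$, reserve $\lfloor(B/\gamma)2^{n-k}v(n)\rfloor$ consecutive indices for each length $n$, in increasing order of $n$. Assign them to the strings of $V^k$ as these appear. (Similar cumulative counting is used in [BDNM].) A string of length $n$ gets an index below $(B/\gamma)2^{n-k}v'(n)$, where $v'(n)=\sum_{i\le n}2^{i-n}v(i)$. The sequence $v'$ is computable and summable, so $v'=O(m)$. Therefore
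$$C(x)\le n-K(n)-k+O(\log(k+2))\qquad(x\in V^k\cap2^n).$$

For every $k$, the nonrandom sequence $A$ extends some $\sigma_q$ with $k_q=k$. Lemma 11, applied to the last allotment of $q$, yields a live set $F$ with $A{\restriction}n\in V^k$ for all $n\in F$. One of these $n$ is in $S$. As $k$ is arbitrary, the proposition follows. ∎

## 7. The remaining proofs

**Proof of Theorem 2.** (a) Proposition 12 gives 1⇒2. Lemma 7 and $G\le K+O(1)$ give 2⇒3. For 3⇒1, apply Proposition 10 to $E=\{x:|x|\in S,\ K(x)\le|x|\}$, and note that supersets of Solovay sets are Solovay sets.

(b) The two conditions imply (ii), by Theorem 1(a) and 1⇒2.

Conversely, assume (ii). Then $G\le g+O(1)$ by Theorem 1(a). Put
$$E=\{x:C(x)<|x|-g(|x|)-c\}.$$
For large $c$, Lemma 7 gives $K(x)\le|x|$ on $E$. By (ii), each nonrandom sequence has infinitely many prefixes in $E$. Take $r$ and $S$ from Proposition 10.

If $x\in E$ has length $n$ and $K(x)\ge n-r$, then Lemma 7 gives
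$$g(n)<n-C(x)\le G(n)+2r+O(1)\le K(n)+2r+O(1).$$
So $S\subseteq S_d(g)$ for some $d$. ∎

**Proof of Corollary 4.** Assume (ii), and take an array witnessing that $S_d(g)$ is a Solovay set. By (F1), $\sum_{t:\,i\in F_t}a_t=O(m(i))$. Since every live set meets $S_d(g)$,
$$\sum_{t\text{ live},\ \min F_t\ge n}a_t=O\Big(\sum_{i\ge n,\ i\in S_d(g)}m(i)\Big)=O(T_g(n)).$$
Lemma 9 and (1) give $\liminf T_g/M>0$.

If $\limsup T_g/M>0$ and $K(A{\restriction}n)\le g(n)+O(1)$, then $A$ is K-trivial by Theorem 3. The other direction of (iii) follows from $K\le g+O(1)$. ∎

**Proof of Theorem 5.** Suppose $K\le g+c$, and let $g_s$ be an integer-valued approximation of one of the three stated kinds. Output $(n,g_s(n))$ whenever $K_s(n)\le g_s(n)+c$ and $g_s(n)$ is not the value last output for $n$. The values output for $n$ are at least $K(n)-c$, and they are either distinct or bounded in number. So their total weight is $O(m(n))$, and the last one is $g(n)$.

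Now let $g$ be summably approximable. By (F1), $K\le g+O(1)$. Form the array with $F_t=\{n_t\}$ and $a_t=2^{-k_t}$, where item $t$ dies when $n_t$ occurs again. By Lemma 9, $T_g/W$ converges, and its limit is positive iff (i) holds. The case $g=K$ and (1) show that $M/W$ has a positive limit. So $T_g/M$ converges, with positive limit iff (i) holds.

Suppose the limit is positive. Kill in addition every item with $k_t>K(n_t)+d$, which is a c.e. condition. This lowers the live weight on lengths $\ge n$ by at most $2^{-d}M(n)$. For large $d$, the new array still has random weight by Lemma 9. Hence $S_d(g)$ is a Solovay set, and Theorem 2(b) gives (ii). Corollary 4 gives the remaining implications. ∎

## 8. Sharpness

**The threshold in Theorem 3 cannot be lowered.** Let $\varepsilon(n)\to0$, however slowly. For each $N$, consider the set of $A$ such that
$$\sum_{i\ge n}2^{-K(A\restriction i)}>\varepsilon(n)M(n)\quad\text{for some }n\ge N.$$
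It is open and contains every computable sequence. So a comeager set of sequences satisfies the inequality infinitely often, and some such $A$ is not K-trivial. The upper bound $g(n)=K(A{\restriction}n)$ then fails (iii), although $T_g(n)>\varepsilon(n)M(n)$ infinitely often.

**A left-c.e. tight upper bound can fail (i), (ii) and (iii).** The example is in the spirit of the observation in [BV] that c.e. sets are infinitely often K-trivial.

Let $h(t)$ be the length of the $t$-th halting program of the universal prefix-free machine, so $K\le h+O(1)$. Let $A$ be the infinite co-c.e. set of $t$ such that $h(s)>h(t)$ for all $s>t$. Put $g(t)=h(t)$ for $t\in A$, and $g(t)=h(t)+t$ otherwise. This $g$ is left-c.e.

From $t\in A$ one can compute a string of complexity above $h(t)$. So $K(t)\ge h(t)-O(1)$ on $A$, and $g$ is tight. From $t\in A$ one can also compute $A{\restriction}t$. Together with the general bound $K(A{\restriction}t)\le t+K(t)+O(1)$, this gives $K(A{\restriction}t)\le g(t)+O(1)$ for all $t$.

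But $A$ computes the halting problem, so it is not K-trivial. Thus (iii) fails, and by Theorem 5 so do (i) and (ii).

**Tail size cannot characterize (ii).** Lemma 8 gives $w(n)=o(W(n))$. Since $M/W$ has a positive limit, $m(n)=o(M(n))$.

List all arrays of random weight, each infinitely often. From the $e$-th choose a live set $F^e$ with $\min F^e\ge e$ and $\sum_{i\in F^e}m(i)/M(i)\le2^{-e}$. Let $D=\bigcup_eF^e$. Put $g(n)=K(n)+n$ on $D$, and $g(n)=K(n)$ elsewhere. Then
$$0\le1-\frac{T_g(n)}{M(n)}\le\sum_{i\in D,\ i\ge n}\frac{m(i)}{M(i)}\longrightarrow0,$$
so $g$ has (iii). However, $S_d(g)$ misses $F^e$ for all $e>d$, so it is not a Solovay set. Hence $g$ fails (ii), although $T_g/M\to1$.
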